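\documentclass[journal,final,letterpaper]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bm}

\newtheorem{theorem}{\indent Theorem}
\newtheorem{lemma}[theorem]{\indent Lemma}
\theoremstyle{remark}
\newtheorem{remark}{\indent Remark}
\theoremstyle{definition}
\newtheorem{example}{\indent Example}

\newcommand{\code}{\mathcal{C}}
\newcommand{\GF}{\mathrm{GF}}
\newcommand{\weight}{\mathsf{w}}
\newcommand{\Support}{\mathsf{Supp}}
\newcommand{\ba}{\bm{a}}
\newcommand{\bb}{\bm{b}}
\newcommand{\bc}{\bm{c}}
\newcommand{\bu}{\bm{u}}
\newcommand{\bv}{\bm{v}}
\newcommand{\by}{\bm{y}}
\newcommand{\bzero}{\bm{0}}

\begin{document}
\title{A Short Proof of Duality for 2-MDS Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of Roth's theorem that a linear code is $2$-MDS exactly when its dual is. The proof starts from the definition and rests on one observation: two subspaces of complementary dimensions that lie in a common hyperplane intersect nontrivially. A degenerate family of binary codes that must be excluded from the statement is also identified. As an application, explicit $2$-MDS generalized Reed--Solomon (GRS) codes of length~$n$ and dimension (or redundancy)~$k$ are obtained over fields of size $n^{O(k^4)}$.
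\end{abstract}

\section{Introduction}
\label{sec:introduction}

Throughout, $F = \GF(q)$, and $\weight(\cdot)$ is the Hamming weight on $F^n$. Given a positive integer~$L$, a linear $[n,k]$ code~$\code$ over~$F$ is called \emph{$L$-MDS} if
\begin{equation}
\label{eq:LMDS}
\sum_{m=0}^{L} \weight(\by - \bc_m) > L(n-k)
\end{equation}
for every $\by \in F^n$ and all distinct $\bc_0, \bc_1, \ldots, \bc_L \in \code$. For $L = 1$ this is the usual MDS property. In general, it says that~$\code$ is list decodable, in the average-radius sense of~\cite{GN}, with list size~$L$ and radius $L(n-k)/(L+1)$.

The definition is due to Roth~\cite{Roth}. Sharpening a bound of Shangguan and Tamo~\cite{ST}, he showed that for a wide range of parameters this radius cannot be exceeded (see also~\cite{GST}). That bound is proved by writing down a single received word, and we have nothing to add to its proof. Our subject is the main structural theorem of~\cite{Roth}, the closure of $2$-MDS codes under duality, whose known proofs are much less direct.

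\subsection{Summary of results}
\label{sec:intro-results}

The following is Theorem~19 of~\cite{Roth}, with one necessary exception added.\footnote{Results are numbered as in the arXiv versions of the cited papers.} We prove it in Section~\ref{sec:duality}.

\begin{theorem}
\label{thm:duality}
Let~$\code$ be a linear $[n,k]$ code over~$F$. When $q = 2$, assume that neither~$\code$ nor $\code^\perp$ is an $[n,1,d]$ code with $d \le n-2$. Then~$\code$ is $2$-MDS if and only if $\code^\perp$ is $2$-MDS.
\end{theorem}

Nothing is lost through the assumption, since the conclusion fails for every code that it excludes.

\begin{example}
\label{ex:binary}
A binary $[n,1,d]$ code has only two codewords, so it is vacuously $2$-MDS. If $d \le n-2$, then its dual contains~$\bzero$ and two unit vectors. Their total weight is~$2$, which is twice the redundancy of the dual, so the dual is not $2$-MDS. (The binary case is handled in~\cite{Roth} through Lemma~17, whose ``only if'' part is proved there for $2 \le k \le n-2$.)\qed
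\end{example}

\begin{remark}
\label{rem:earlier}
We know of two earlier proofs. The one in~\cite{Roth} introduces the auxiliary class of lightly-$2$-MDS codes and characterizes it by block determinants (Lemma~16). It then characterizes $2$-MDS codes through their punctured codes (Theorem~18). Finally, it punctures the dual code and finds a vector in the left kernel of one of the block matrices.

The other proof is due to Brakensiek, Gopi, and Makam. They obtain duality for their $\mathrm{MDS}(3)$ property, which is defined by comparison with a generic matrix, from an analysis of erasure patterns in tensor codes~\cite[\S 3]{BGM1}. The result carries over to $2$-MDS codes by the equivalence in~\cite[Propositions~4.1--4.2]{BGM2}.

The closest precursor of our argument is~\cite[Lemma~3.7]{BGM1}, where orthogonal complements are likewise taken one coordinate at a time. The simplification here comes from applying this step directly to three offending codewords, with an \emph{alternating} form. The equalities that can hold among three symbols then form a self-dual family of constraints. No puncturing, block matrices, generic codes, or auxiliary code classes are needed. Apart from linear algebra, we use only the fact that the dual of an MDS code is MDS~\cite[Ch.~11]{MS}.\qed
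\end{remark}

In~\cite{Roth}, the puncturing machinery also serves to construct explicit $2$-MDS GRS codes. Section~\ref{sec:GRS} shows that it can be avoided there too, and that much smaller fields suffice. That section plays no part in the proof of Theorem~\ref{thm:duality}.

\begin{theorem}
\label{thm:GRS}
Given $2 \le k < n$, let $\theta_1, \ldots, \theta_n, \xi_1, \ldots, \xi_{2k}$ be distinct elements of a finite field~$K$. Let~$\beta$ have degree $2k^2$ over~$K$, let~$\gamma$ have degree $k^2$ over $E = K(\beta)$, and let $F = E(\gamma)$. For $1 \le j \le n$, put
\[
\alpha_j = \theta_j + \gamma \, \delta_j ,
\quad \textrm{where} \quad
\delta_j = \sum_{i=1}^{2k} \frac{\beta^i}{\theta_j - \xi_i} .
\]
Then the $[n,k]$ GRS code
\begin{equation}
\label{eq:RS}
\bigl\{ (f(\alpha_1), \ldots, f(\alpha_n)) \,:\, f \in F[z], \; \deg f < k \bigr\}
\end{equation}
and its dual $[n,n{-}k]$ GRS code are both $2$-MDS.
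\end{theorem}

\begin{remark}
\label{rem:fieldsize}
Here $q = |K|^{2k^4}$. Taking~$K$ to be the smallest extension of $\GF(2)$ with at least $n+2k$ elements gives $q < (6n)^{2k^4}$. For general~$k$, the earlier explicit constructions have $q = 2^{k^n}$~\cite{ST}, $q = n^{k^{O(k)}}$~\cite{BDG},~\cite{Roth}, and $q = (nk)^Q$ with~$Q$ quasi-polynomial in $nk$~\cite{CGGGRZ}. For $k \le 5$, smaller fields than ours are known~\cite{BDG}. Locators of the form $\theta_j + \gamma \, \delta_j$, with other choices of~$\delta_j$, were used for $k = 3$ in~\cite{BDG} and~\cite{FNS}. The use of an element of large degree in place of an indeterminate is also taken from these earlier constructions.\qed
\end{remark}

\subsection{Notation}
\label{sec:intro-notation}

We write $[n] = \{ 1, 2, \ldots, n \}$, and $\Support(\ba)$ stands for the support of $\ba \in F^n$. A pair $(\ba,\bb)$ of vectors in $F^n$ is identified with the element $((a_j,b_j))_{j \in [n]}$ of $(F^2)^n$. The pair is \emph{proper} if $\bzero$, $\ba$, and~$\bb$ are distinct.

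A \emph{flat} is one of the following five subspaces of the $(x_1,x_2)$-plane $F^2$: the origin, the whole plane, and the three lines
\[
x_1 = 0 , \qquad x_2 = 0 , \qquad x_1 = x_2 .
\]
A \emph{box} is a subspace $V = V_1 \times \cdots \times V_n$ of $(F^2)^n$ in which each $V_j$ is a flat. (Boxes are a special case of the local profiles of~\cite{LMS}. The encoding of agreements among codewords by linear constraints appears already in~\cite{ST}.)

\section{Proof of duality}
\label{sec:duality}

We first restate the definition in terms of boxes.

\begin{lemma}
\label{lem:box}
A linear $[n,k]$ code fails to be $2$-MDS if and only if some box of dimension $2(n-k)$ (equivalently, of dimension at most $2(n-k)$) contains a proper pair of codewords.
\end{lemma}

\begin{proof}
After a translation, the three codewords in~(\ref{eq:LMDS}) are $\bzero, \ba, \bb$, where $(\ba,\bb)$ is proper. With the best choice of $y_j$, coordinate~$j$ contributes $0$, $1$, or~$2$ to the sum, according to whether $0, a_j, b_j$ take one, two, or three values. This is the dimension of the smallest flat that contains $(a_j,b_j)$. Hence, the minimum of the sum over~$\by$ is the dimension of the smallest box that contains $(\ba,\bb)$. Finally, a box can be enlarged one dimension at a time, up to dimension $2n$.
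\end{proof}

Equip $F^2$ with the nondegenerate alternating form $x_1 x'_2 - x_2 x'_1$, and equip $(F^2)^n$ with the sum of these forms:
\[
\bigl\langle (\ba,\bb), (\bu,\bv) \bigr\rangle
= \sum_{j \in [n]} (a_j v_j - b_j u_j)
= \ba \cdot \bv - \bb \cdot \bu .
\]
Denote orthogonal complements under these forms by $(\cdot)^\circ$. In $F^2$, this operation fixes every line and interchanges the origin with the plane. Therefore, if~$V$ is a box, then $V^\circ = V_1^\circ \times \cdots \times V_n^\circ$ is a box of dimension $2n - \dim V$.

\begin{proof}[Proof of Theorem~\ref{thm:duality}]
By symmetry, it suffices to assume that $\code^\perp$ is not $2$-MDS and to deduce the same for~$\code$. Lemma~\ref{lem:box} provides a box~$V$ of dimension $2k$ that contains a proper pair $(\ba,\bb)$ of codewords of $\code^\perp$. In particular, $0 < k < n$.

\emph{Case 1: $\code$ is MDS.}
The subspaces $V^\circ$ and $\code \times \code$ have dimensions $2(n-k)$ and $2k$. Both are orthogonal to $(\ba,\bb)$, so they lie in a common space of dimension $2n-1$. Hence, they share a nonzero pair $(\bu,\bv)$. By Lemma~\ref{lem:box}, it remains to check that this pair is proper.

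Since $(a_j,b_j) \in V_j$ and $(u_j,v_j) \in V_j^\circ$, we have
\[
a_j v_j = b_j u_j , \quad j \in [n] .
\]
If $\bu = \bzero$, then~$\ba$ and~$\bv$ have disjoint supports. If $\bv = \bzero$, then so do~$\bb$ and~$\bu$; and if $\bu = \bv$, then so do $\ba - \bb$ and~$\bu$. In each case, a nonzero codeword of $\code^\perp$ and a nonzero codeword of~$\code$ have disjoint supports. This is impossible, as their weights are at least $k+1$ and $n-k+1$.

\emph{Case 2: $\code$ is not MDS and $q > 2$.}
Take a nonzero $\bc \in \code$ of weight at most $n-k$ and a scalar $\lambda \ne 0, 1$. As noted in~\cite{Roth}, the codewords $\bzero, \bc, \lambda \bc$ violate~(\ref{eq:LMDS}) with $\by = \bzero$.

\emph{Case 3: $q = 2$.}
Now the three lines cover $F^2$, so the dimension of the smallest box that contains a pair is the size of its joint support. The vectors~$\ba$ and~$\bb$ are linearly independent, so $n-k \ge 2$. If $k = 1$, then $|\Support(\ba) \cup \Support(\bb)| \le 2$; thus $\code^\perp$ contains two unit vectors and~$\code$ is an excluded code. If $k \ge 2$, then two rows of a systematic generator matrix of~$\code$ form a proper pair whose joint support has size at most $n-k+2 \le 2(n-k)$, and Lemma~\ref{lem:box} applies.
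\end{proof}

\begin{remark}
\label{rem:L=3}
The proof also indicates what is special about $L = 2$. For $L = 3$, equalities among $0, x_1, x_2, x_3$ define six planes but seven lines in $F^3$, and no nondegenerate form can interchange these two families. Duality indeed fails for $3$-MDS codes~\cite{BGM1},~\cite{Roth}.\qed
\end{remark}

\section{An application to GRS codes}
\label{sec:GRS}

For GRS codes, Lemma~\ref{lem:box} turns a failure of the $2$-MDS property into a singular interpolation problem. We rule out such a problem by replacing~$\gamma$ with an indeterminate and expanding a solution to first order. Below, $\sigma_X(z) = \prod_{j \in X} (z - \theta_j)$ for $X \subseteq [n]$, and a prime denotes the derivative in~$z$.

\begin{proof}[Proof of Theorem~\ref{thm:GRS}]
The locators $\alpha_j$ are distinct, since $\theta_j, \delta_j \in E$ and $\gamma \notin E$. By Theorem~\ref{thm:duality}, it is enough to treat the code~(\ref{eq:RS}). Suppose that this code is not $2$-MDS.

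\emph{Step 1: a singular system.}
By Lemma~\ref{lem:box}, there are a box~$V$ of codimension $2k$ and distinct nonzero $\hat{f}, \hat{g} \in F[z]$ of degree less than~$k$ such that $(\hat{f}(\alpha_j), \hat{g}(\alpha_j)) \in V_j$ for all~$j$. Let $k-r$ be the number of flats $V_j$ that equal the origin. Then the set~$J$ of indexes~$j$ for which $V_j$ is a line has size $2r$.

Divide $\hat{f}$ and $\hat{g}$ by the $k-r$ factors $z - \alpha_j$ for which $V_j$ is the origin. This preserves the conditions at $j \in J$ and makes the degrees less than~$r$; in particular, $1 \le r \le k$. Each of $\hat{f}$, $\hat{g}$, and $\hat{f} - \hat{g}$ now has fewer than~$r$ roots, so
\begin{equation}
\label{eq:fewer}
\textrm{each line occurs fewer than $r$ times in $(V_j)_{j \in J}$.}
\end{equation}

Let~$t$ be an indeterminate. Reading each line $V_j$ as its defining equation, consider the conditions
\begin{equation}
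\label{eq:system}
\bigl( f(\theta_j + t \delta_j), \, g(\theta_j + t \delta_j) \bigr) \in V_j ,
\quad j \in J ,
\end{equation}
on polynomials $f(z)$ and $g(z)$ of degree less than~$r$. These are $2r$ homogeneous linear equations in $2r$ coefficients. Their determinant lies in $E[t]$, has degree at most $2 \sum_{i=0}^{r-1} i < k^2$, and vanishes at $t = \gamma$. It is therefore zero, and~(\ref{eq:system}) has a nonzero polynomial solution
\[
f = f_0 + t f_1 + \cdots , \qquad g = g_0 + t g_1 + \cdots ,
\]
where all $f_i, g_i \in E[z]$ have degree less than~$r$. Dividing by a power of~$t$, we may assume that $(f_0,g_0) \ne (0,0)$.

\emph{Step 2: the constant term.}
At $t = 0$, the system~(\ref{eq:system}) is singular and has coefficients in~$K$, so it has a nonzero solution $(\bar{f},\bar{g})$ over~$K$. Let $(A,B)$ be this pair divided by its greatest common divisor. For any solution $(\tilde{f},\tilde{g})$ over~$E$ at $t = 0$, the polynomial $\tilde{f} \bar{g} - \tilde{g} \bar{f}$ has $2r$ roots and degree less than $2r$, so it is zero. Thus, every solution at $t = 0$ is a polynomial multiple of $(A,B)$.

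Write $(f_0,g_0) = h \cdot (A,B)$ and $\mu = \max \{ \deg A, \deg B \}$, so that $h \in E[z]$ is nonzero and $\deg h < r - \mu$. Let
\[
I = \bigl\{ j \in J \,:\, (A(\theta_j), B(\theta_j)) \in V_j \bigr\} .
\]
Since $h(\theta_j) = 0$ for $j \in J \setminus I$, we have $h = \sigma_{J \setminus I} \, h^*$, where
\begin{equation}
\label{eq:s}
\deg h^* < s := r - \mu - |J \setminus I| = |I| - r - \mu .
\end{equation}
In particular, $s \ge 1$ and $|I| > r$. For $j \in I$, the line $V_j$ is spanned by $(A(\theta_j), B(\theta_j))$, which is nonzero by coprimality. By~(\ref{eq:fewer}), these lines are not all equal. Hence $\mu \ge 1$, and $A/B$ is a nonconstant rational function.

We claim that the polynomial $W = A'B - AB' \in K[z]$ is nonzero. Otherwise, coprimality gives $A' = B' = 0$, so $A = A_1^p$ and $B = B_1^p$, where $A_1, B_1 \in K[z]$ and~$p$ is the characteristic. The equations of the three lines are preserved under $p$th roots, so $h \cdot (A_1,B_1)$ is also a solution at $t = 0$. Then $A_1/B_1 = A/B = (A_1/B_1)^p$, which forces $A/B$ to be constant. This proves the claim.

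\emph{Step 3: the linear term.}
For $j \in I$, condition~(\ref{eq:system}) reads
\[
B(\theta_j) \, f(\theta_j + t \delta_j) - A(\theta_j) \, g(\theta_j + t \delta_j) = 0 .
\]
Let $U = B f_1 - A g_1$. Since $B f'_0 - A g'_0 = h W$, the coefficient of~$t$ yields
\[
U(\theta_j) + \delta_j \, h(\theta_j) \, W(\theta_j) = 0 , \quad j \in I .
\]
Both~$U$ and $hW$ have degree less than $r + \mu$. Thus, with $T(z) = \prod_{i \in [2k]} (z - \xi_i)$, the polynomial
\[
T \cdot \Bigl( U + h W \sum_{i \in [2k]} \frac{\beta^i}{z - \xi_i} \Bigr)
\]
has degree less than $2k + r + \mu$ and vanishes at $\theta_j$ for all $j \in I$. By~(\ref{eq:s}), it equals $\sigma_I P$ for some $P \in E[z]$ of degree less than $2k - s$. Substituting $z = \xi_i$ gives
\begin{equation}
\label{eq:final}
P(\xi_i) = \eta_i \, \beta^i \, h^*(\xi_i) , \quad i \in [2k] ,
\end{equation}
where
\[
\eta_i = \frac{T'(\xi_i) \, \sigma_{J \setminus I}(\xi_i)}{\sigma_I(\xi_i)} \cdot W(\xi_i) \in K .
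\]
Now $\eta_i = 0$ only if $W(\xi_i) = 0$, and $\deg W < 2\mu$. So at least $2k - 2\mu \ge s$ of the $\eta_i$ are nonzero.

\emph{Step 4: the contradiction.}
Regard~(\ref{eq:final}) as $2k$ homogeneous linear equations in the $2k-s$ coefficients of~$P$ and the~$s$ coefficients of $h^*$. Since $h^* \ne 0$, their determinant vanishes. Its Laplace expansion along the columns of $h^*$ gives
\[
\sum_{S \subseteq [2k] \,:\, |S| = s} \lambda_S \prod_{i \in S} \eta_i \, \beta^i = 0 ,
\]
where each $\lambda_S$ is, up to sign, a product of two Vandermonde determinants in the $\xi_i$, and is therefore a nonzero element of~$K$. Among the nonzero terms, exactly one has the least exponent of~$\beta$: the one in which~$S$ consists of the~$s$ smallest indexes with $\eta_i \ne 0$. Hence,~$\beta$ is a root of a nonzero polynomial over~$K$ of degree at most $2ks \le 2k(k-1)$. This contradicts the choice of~$\beta$.
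\end{proof}

\begin{thebibliography}{99}

\bibitem{BDG}
J.~Brakensiek, M.~Dhar, S.~Gopi,
``Improved field size bounds for higher order MDS codes,''
arXiv:2212.11262.

\bibitem{BGM1}
J.~Brakensiek, S.~Gopi, V.~Makam,
``Lower bounds for maximally recoverable tensor codes and higher order MDS codes,''
\textit{IEEE Trans.\ Inf.\ Theory}, 68 (2022); arXiv:2107.10822.

\bibitem{BGM2}
J.~Brakensiek, S.~Gopi, V.~Makam,
``Generic Reed--Solomon codes achieve list-decoding capacity,''
arXiv:2206.05256.

\bibitem{CGGGRZ}
A.~Chatterjee, S.~Ghosh, Z.~Guo, R.~Gurjar, R.~Raj, Z.~Zhang,
``Deterministic constructions of Reed--Solomon codes beyond the Johnson bound,''
arXiv:2610.31922.

\bibitem{FNS}
E.~Feneux, A.~Neri, P.~Santonastaso,
``Explicit higher order MDS codes of dimension three in every characteristic,''
arXiv:2612.07795.

\bibitem{GST}
E.~Goldberg, C.~Shangguan, I.~Tamo,
``Singleton-type bounds for list-decoding and list-recovery, and related results,''
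arXiv:2112.05592.

\bibitem{GN}
V.~Guruswami, S.~Narayanan,
``Combinatorial limitations of average-radius list-decoding,''
\textit{IEEE Trans.\ Inf.\ Theory}, 60 (2014).

\bibitem{LMS}
M.~Levi, J.~Mosheiff, N.~Shagrithaya,
``Random Reed--Solomon codes and random linear codes are locally equivalent,''
arXiv:2406.02238.

\bibitem{MS}
F.~J.~MacWilliams, N.~J.~A.~Sloane,
\textit{The Theory of Error-Correcting Codes},
North-Holland, Amsterdam, 1977.

\bibitem{Roth}
R.~M.~Roth,
``Higher-order MDS codes,''
\textit{IEEE Trans.\ Inf.\ Theory}, 68 (2022); arXiv:2111.03210.

\bibitem{ST}
C.~Shangguan, I.~Tamo,
``Combinatorial list-decoding of Reed--Solomon codes beyond the Johnson radius,''
arXiv:1911.01502.

\end{thebibliography}

\end{document}
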